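\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Optimal regularity conditions in the realisability problem\\ for point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
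We study the existence of a point process with given correlation measure and, optionally, given intensity. Positivity of the associated functional on quadratic polynomials is necessary, and Lachi\`eze-Rey and Molchanov proved that it is sufficient if the correlation measure locally integrates $\|x-y\|^{-d}$. We show that positivity holds exactly when the given measure is the sum of a correlation measure and the second moment measure of a random measure. This yields the weakest regularity condition that is preserved under domination, and shows that regularity matters only on the boundary of the set of positive correlation measures.

For stationary data, positivity is sufficient if either the pair correlation function or the structure factor vanishes at the origin. It is not sufficient in general, even if the pair correlation function is smooth, equals one outside a bounded set, and both values at the origin are arbitrarily small.
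\end{abstract}

\noindent\emph{MSC:} Primary 60G55; secondary 44A60, 60G57.\\
\emph{Keywords:} point process, correlation measure, realisability, completely positive measure, hyperuniformity.

\section{Introduction}

A point process with locally finite second moments assigns an expected value to each polynomial of degree two in the configuration. These values depend only on its intensity measure $\nu$ and its correlation (second factorial moment) measure $\rho$. The \emph{realisability problem} starts from a measure $\rho$, or a pair $(\nu,\rho)$, and asks whether it arises in this way. A solution has two parts.
\begin{enumerate}
\item (\emph{Positivity}) The linear functional built from the data must be nonnegative on nonnegative polynomials.
\item (\emph{Regularity}) Since the space of configurations is not compact, something more is needed to represent a positive functional by a probability measure.
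\end{enumerate}
This paper determines how much has to be assumed in the second part. The difficulty of checking the first one is not addressed.

Positivity suffices when the configurations are confined to a compact family, for instance by a hard core; see Kuna, Lebowitz and Speer \cite[Section~3.2]{KLS11}, who trace the case of a fixed number of points back to Percus. It does not suffice in general, as they show with the degenerate pair formed by $\nu=0$ and the Lebesgue measure $\rho$ \cite[Example~3.12]{KLS11}. They also characterise realisability by processes with finite third moments, at the price of further inequalities involving cubic polynomials. These results were later embedded in a general theory of truncated moment problems \cite{CGIK,CI}. Constructions at low intensity can be found in \cite{KLS07}.

The work closest to ours is that of Lachi\`eze-Rey and Molchanov \cite{LM}, who keep the quadratic inequalities and add a separate condition on $\rho$. By their Theorems~3.1 and~3.10, positive data on a compact subset of $\R^d$, and positive stationary data on $\R^d$, are realisable provided that
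\begin{equation}\label{eq:LM}
\int_{K\times K}\|x-y\|^{-d}\rho(dx\,dy)<\infty
\end{equation}
for all compact sets $K$. In a compact metric space the weight is replaced by a packing number \cite[Theorem~3.5]{LM}. To our knowledge, no weaker condition of this kind has been obtained. Condition \eqref{eq:LM} demands repulsion at short distances, and already fails for the Poisson process. One would like to know whether it can be weakened and, above all, whether it can be dropped for reasonable data.

Our starting point is an exact description of positivity: $\rho$ is positive if and only if
\begin{equation}\label{eq:dec}
\rho=\rho_\xi+\E(\eta\otimes\eta),
\end{equation}
where $\rho_\xi$ is the correlation measure of a point process $\xi$ and $\eta$ is a random measure. The last term records very large and very rare clusters. From \eqref{eq:dec} we obtain the optimal regularity condition. In particular, \eqref{eq:LM} can be relaxed to the requirement that pairs at distance at most $t$ have mass $o(t^d)$ along one sequence $t\downarrow0$, and this order cannot be improved. Furthermore, if $\rho$ is positive, then $\theta\rho$ is realisable for every $\theta<1$ with no regularity assumption at all.

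The results are easiest to state for a stationary process in $\R^d$ with intensity $\lambda$ and pair correlation function $g$, so that $\rho$ has density $\lambda^2g(x-y)$. The value of the structure factor at the origin is $S(0)=1+\lambda\int(g-1)\,dz$, and the data are called hyperuniform if $S(0)=0$; see \cite{TS03}.

\begin{theorem}\label{thm:intro}
Let $\lambda>0$. Consider continuous even functions $g\ge0$ on $\R^d$ such that $g-1$ is integrable, and realisability by stationary point processes.
\begin{enumerate}
\item[(i)] If $g(0)=0$ or $S(0)=0$, then $(\lambda,g)$ is realisable if and only if it is positive.
\item[(ii)] In all cases, $(\lambda,g)$ is positive if and only if $(\lambda,1+\theta(g-1))$ is realisable for every $\theta\in(0,1)$.
\item[(iii)] For each $\varepsilon>0$, there is a smooth $g$, equal to $1$ outside a bounded set, with $g(0)<\varepsilon$ and $S(0)<\varepsilon$, such that $(\lambda,g)$ is positive but not realisable.
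\end{enumerate}
\end{theorem}

Thus, regularity cannot be dropped even for very well-behaved data, but it is needed only on the boundary of the positive set. This has a finite-dimensional counterpart: Fialkow and Nie \cite{FN} showed that positive truncated moment functionals are limits of representable ones, and that strictly positive ones are representable on determining sets. The loss of mass in the highest moment, which lies behind \eqref{eq:dec}, is also a classical feature of truncated moment problems; see the introduction of \cite{KLS11}.

Section~\ref{sec:dec} establishes the decomposition \eqref{eq:dec}. Section~\ref{sec:pp} derives the realisability conditions in general spaces. Section~\ref{sec:stat} deals with stationary processes, proves Theorem~\ref{thm:intro} in a more general form, and ends with the questions that we leave open. The Appendix contains a construction of clusters.

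Throughout, measures are nonnegative and finite on compact sets, $\pair{f}{\mu}$ is the integral of $f$ with respect to $\mu$, and $\mu|_A$ is the restriction of $\mu$ to $A$. The Lebesgue measure is denoted by $\ell$, and $B_t$ is the closed ball of radius $t$ centred at the origin. Counting measures are denoted by $Y$, point processes by $\xi$ or $\zeta$, and random measures by $\eta$.

\section{Decomposing positive functionals}\label{sec:dec}

\subsection{Quadratic polynomials and positivity}

Let $\X$ be a locally compact separable metric space with metric $\dist$, and let $\Delta$ be the diagonal in $\X\times\X$. Spaces of measures carry the vague topology. We use the following standard facts; see \cite[Chapter~4]{Kal}. This topology is Polish, the family $\N$ of counting measures on $\X$ is closed, and a sequence of random measures is relatively compact in distribution if the masses of each compact set form a tight sequence.

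For $Y=\sum_i\delta_{x_i}\in\N$, with multiple points allowed, put $Y^{(2)}=\sum_{i\ne j}\delta_{(x_i,x_j)}$. A point process $\xi$ has \emph{intensity measure} $\nu_\xi=\E\xi$ and \emph{correlation measure} $\rho_\xi=\E\xi^{(2)}$. It is simple if and only if $\rho_\xi(\Delta)=0$.

Let $\mathscr C_1$ be the family of compactly supported continuous functions on $\X$, and $\mathscr C_2$ the family of symmetric such functions on $\X\times\X$. For $f\in\mathscr C_1$ and $h\in\mathscr C_2$, define
\[
\sg_{f,h}(Y)=\pair{f}{Y}+\pair{h}{Y^{(2)}},\qquad Y\in\N.
\]
In the following, $\nu$ is a measure on $\X$ and $\rho$ is a symmetric measure on $\X\times\X$.

\begin{definition}
The pair $(\nu,\rho)$ is \emph{positive} if
\begin{equation}\label{eq:pos}
\pair{f}{\nu}+\pair{h}{\rho}\ge\inf_{Y\in\N}\sg_{f,h}(Y),\qquad f\in\mathscr C_1,\ h\in\mathscr C_2,
\end{equation}
and \emph{realisable} if $(\nu,\rho)=(\nu_\xi,\rho_\xi)$ for a point process $\xi$. The measure $\rho$ is \emph{positive} if \eqref{eq:pos} holds with $f=0$, and \emph{realisable} if $\rho=\rho_\xi$ for a point process $\xi$.
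\end{definition}

Realisability implies positivity, and positivity is preserved by vague limits. The version of \eqref{eq:pos} in \cite{LM}, with the infimum over simple counting measures, implies the present one.

\subsection{Completely positive measures}

A function $h\in\mathscr C_2$ is \emph{copositive} if $\pair{h}{\mu\otimes\mu}\ge0$ for all measures $\mu$ on $\X$. A difference $D$ of two symmetric measures on $\X\times\X$ is \emph{completely positive} if $\pair{h}{D}\ge0$ for all copositive $h$. Such a $D$ is a measure, because nonnegative functions are copositive. On compact spaces, these cones were studied by Dobre, D\"ur, Frerick and Vallentin \cite{DDFV}. We need the following probabilistic form of their duality.

\begin{lemma}\label{lem:cp}
A symmetric measure $D$ is completely positive if and only if $D=\E(\eta\otimes\eta)$ for a random measure $\eta$ on $\X$.
\end{lemma}

\begin{proof}
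Sufficiency is clear. If $D$ is completely positive, then by the bipolar theorem it is the vague limit of a sequence of finite sums $D_n=\sum_i\mu_{n,i}\otimes\mu_{n,i}$ with $\mu_{n,i}\neq0$. Choose compact sets $K_j$, $j\ge1$, whose interiors increase to $\X$, and put
\[
m_j=\sup_nD_n(K_j\times K_j),\qquad a_j=2^{-j}(1+m_j)^{-1/2},\qquad w=\sum_ja_j\mathbf 1_{K_j}.
\]
By the Cauchy--Schwarz inequality, the positive numbers $c_{n,i}=\pair{w}{\mu_{n,i}}$ satisfy
\[
\sum_ic_{n,i}^2=\pair{w\otimes w}{D_n}\le\Big(\sum_ja_jm_j^{1/2}\Big)^2\le1.
\]
Let $\eta_n=\mu_{n,i}/c_{n,i}$ with probability $c_{n,i}^2$, and $\eta_n=0$ with the remaining probability. Then $\E(\eta_n\otimes\eta_n)=D_n$ and $\eta_n(K_j)\le a_j^{-1}$ almost surely. Hence a subsequence converges in distribution to some $\eta$. For $h\in\mathscr C_2$, the map $\mu\mapsto\pair{h}{\mu\otimes\mu}$ is continuous and the variables $\pair{h}{\eta_n\otimes\eta_n}$ are uniformly bounded. Thus, $\E(\eta\otimes\eta)=D$.
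\end{proof}

\subsection{Passing to the limit}

Correlation measures need not converge along with the processes. However, the loss has a definite sign when it is tested against copositive functions.

\begin{lemma}\label{lem:limit}
Let $\xi_n$ be point processes with $\sup_n\rho_{\xi_n}(K\times K)<\infty$ for each compact $K$. Then a subsequence converges in distribution to a point process $\xi$. Along this subsequence, $\nu_{\xi_n}\to\nu_\xi$ vaguely and
\begin{equation}\label{eq:fatou}
\pair{h}{\rho_\xi}\le\liminf\pair{h}{\rho_{\xi_n}}\qquad\text{for all copositive }h.
\end{equation}
\end{lemma}

\begin{proof}
Since $m^2\le2m(m-1)+1$, the variables $\xi_n(K)$ are bounded in $L^2$. This gives a convergent subsequence, whose limit has locally finite second moments. It also gives the uniform integrability of $\pair{f}{\xi_n}$ for $f\in\mathscr C_1$, whence $\nu_{\xi_n}\to\nu_\xi$. If $h$ is copositive, then the function
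\[
Y\mapsto\pair{h}{Y\otimes Y}=\pair{h}{Y^{(2)}}+\int h(x,x)\,Y(dx)
\]
is continuous and nonnegative, so Fatou's lemma applies to it. The expectations of the last term converge, and \eqref{eq:fatou} follows.
\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:dec}
\begin{enumerate}
\item[(i)] A measure $\rho$ is positive if and only if there is a point process $\xi$ such that $D=\rho-\rho_\xi$ is completely positive.
\item[(ii)] A pair $(\nu,\rho)$ is positive if and only if there is such a point process with $\nu_\xi=\nu$.
\item[(iii)] If $\X=\R^d$ and the data in {\rm(i)} or {\rm(ii)} are positive and translation invariant, then $\xi$ can be chosen stationary.
\end{enumerate}
\end{theorem}

We call $D$ the \emph{defect} of the decomposition. In \cite[Example~3.12]{KLS11}, the process $\xi$ is empty and all of $\rho$ is defect.

\begin{proof}
We prove (ii). For (i), take $f=0$ and disregard the intensity measures.

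\emph{Sufficiency.} Assume that $c=\inf_Y\sg_{f,h}(Y)$ is finite. Taking the expectation for a Poisson process with intensity measure $t\mu$ gives
\[
t\pair{f}{\mu}+t^2\pair{h}{\mu\otimes\mu}\ge c,\qquad t>0.
\]
Hence $h$ is copositive, and $\pair{f}{\nu}+\pair{h}{\rho}=\E\sg_{f,h}(\xi)+\pair{h}{D}\ge c$.

\emph{Necessity.} The realisable pairs form a convex set that contains all $(Y,Y^{(2)})$. By \eqref{eq:pos}, no $(f,h)$ strictly separates $(\nu,\rho)$ from this set. The Hahn--Banach theorem therefore yields point processes $\xi_n$ with $\nu_{\xi_n}\to\nu$ and $\rho_{\xi_n}\to\rho$ vaguely. The limit $\xi$ from Lemma~\ref{lem:limit} satisfies $\nu_\xi=\nu$, and \eqref{eq:fatou} means that $\rho-\rho_\xi$ is completely positive.

(iii) As in \cite{KLS11,LM}, we use a fixed point. The distributions of all $\xi$ with the properties listed in (i), or in (ii), form a nonempty convex set. Since $\rho_\xi\le\rho$ on this set, Lemma~\ref{lem:limit} shows that it is weakly compact. Translations act on it as commuting continuous affine maps, and the Markov--Kakutani theorem provides a stationary element.
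\end{proof}

\section{Correlation measures of point processes}\label{sec:pp}

\subsection{The optimal regularity condition}

Theorem~\ref{thm:dec} suggests the following condition on $\rho$:
\begin{equation}\tag{R}\label{eq:R}
\text{the only completely positive measure $D$ with $D\le\rho$ is $D=0$.}
\end{equation}
Like every integrability condition, it passes from a measure $\rho_0$ to all $\rho\le c\rho_0$, where $c$ is a constant. The next result shows that it is the weakest condition with this property under which positivity yields a simple realisation.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\rho$ satisfy \eqref{eq:R}. Then $\rho$, respectively $(\nu,\rho)$, is realisable by a simple point process if and only if it is positive.
\item[(ii)] Let $\rho_0$ be a symmetric measure with $\rho_0(\Delta)=0$ that violates \eqref{eq:R}. Then there are a constant $c$ and a measure $\rho\le c\rho_0$ that is positive but not realisable.
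\end{enumerate}
\end{theorem}

\begin{proof}
(i) The defect in Theorem~\ref{thm:dec} is dominated by $\rho$, and so vanishes. A copositive function is nonnegative on $\Delta$, so $\rho|_\Delta$ is completely positive. Thus, $\rho(\Delta)=0$ and $\xi$ is simple.

(ii) Let $0\ne D\le\rho_0$ with $D=\E(\eta\otimes\eta)$. Since $D(\Delta)=0$, almost surely $\eta$ has no atoms. If $\eta\ne0$, it therefore charges three disjoint relatively compact members of a countable base of the topology. Hence there are fixed disjoint relatively compact sets $A_1,A_2,A_3$ with $D(A_1\times A_2)>0$ and $D(A_3\times A_3)>0$. For any $\varepsilon>0$, define
\begin{equation}\label{eq:three}
\rho=\frac{D|_{A_1\times A_2}+D|_{A_2\times A_1}}{D(A_1\times A_2)}+\varepsilon D|_{A_3\times A_3}.
\end{equation}
This measure is dominated by a multiple of $\rho_0$. The first term is the correlation measure of a process consisting of one point in $A_1$ and one in $A_2$, and the second term is completely positive. So $\rho$ is positive by Theorem~\ref{thm:dec}.

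Suppose that $\xi$ realises $\rho$. Since $\rho$ vanishes on $A_1\times A_1$ and on $A_2\times A_2$, we have $\xi(A_1)\le1$ and $\xi(A_2)\le1$. Then $\E[\xi(A_1)\xi(A_2)]=1$ forces $\xi(A_1)=1$ almost surely. Consequently, $\E\xi(A_3)=\rho(A_1\times A_3)=0$, which contradicts $\rho(A_3\times A_3)>0$.
\end{proof}

\subsection{Packing numbers and energies}

For a compact set $K$, let $P_t(K)$ be the largest number of points in $K$ whose pairwise distances exceed $t$. Any points $x_1,\dots,x_n\in K$ admit at least $n(n/P_t(K)-1)$ ordered pairs $i\ne j$ with $\dist(x_i,x_j)\le t$. This is \cite[Lemma~A.1]{LM}, a form of Tur\'an's theorem; see also \cite{MS}. Write
\[
K^{[t]}=\{(x,y)\in K\times K:\dist(x,y)\le t\}.
\]
Applying the bound to $n$ independent points with distribution $\mu|_K/\mu(K)$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:turan}
\mu(K)^2\le P_t(K)\,(\mu\otimes\mu)(K^{[t]}),\qquad t>0,
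\end{equation}
for every measure $\mu$.

\begin{corollary}\label{cor:pack}
Condition \eqref{eq:R} holds, so that positivity is equivalent to realisability, if
\begin{equation}\label{eq:pack}
\liminf_{t\downarrow0}P_t(K)\,\rho(K^{[t]})=0\qquad\text{for each compact }K.
\end{equation}
In $\R^d$, it suffices that $\liminf_{t\downarrow0}t^{-d}\rho(K^{[t]})=0$ for each compact $K$.
\end{corollary}

\begin{proof}
If $D=\E(\eta\otimes\eta)\le\rho$, then \eqref{eq:turan} gives $D(K\times K)\le P_t(K)\rho(K^{[t]})$ for all $t>0$. In $\R^d$, we have $P_t(K)=O(t^{-d})$.
\end{proof}

\begin{remark}
For an infinite compact space $\X$, the condition of \cite[Theorem~3.5]{LM} is that $P_{\dist(x,y)}(\X)$ be $\rho$-integrable, with $P_0(\X)=\infty$. It implies \eqref{eq:pack}, since $P_t(\X)\rho(\X^{[t]})$ is bounded by the integral over $\X^{[t]}$. In the same way, \eqref{eq:LM} implies the Euclidean condition of Corollary~\ref{cor:pack}. The moment bounds in \cite[Theorems~3.1 and~3.5]{LM} hold for every realisation, being integrals with respect to $\rho$.

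The zero in the Euclidean condition cannot be replaced by a small constant. Indeed, take $D=\ell\otimes\ell$ and three disjoint closed cubes in \eqref{eq:three}. The resulting measure is positive, is not realisable, and has density at most $\varepsilon$ near the diagonal.
\end{remark}

We can also decide exactly which weights may replace $\|x-y\|^{-d}$ in \eqref{eq:LM}. Let $\psi:\X\times\X\to[0,\infty]$ be a symmetric Borel function that is infinite on $\Delta$. Call $\psi$ \emph{sufficient} if every positive $\rho$ with $\pair{\psi}{\rho}<\infty$ is realisable.

\begin{corollary}\label{cor:energy}
\begin{enumerate}
\item[(i)] The function $\psi$ is sufficient if and only if $\X$ has zero $\psi$-capacity, that is, $\pair{\psi}{\mu\otimes\mu}=\infty$ for every nonzero measure $\mu$.
\item[(ii)] Let $\X\subset\R^d$ be compact with $\ell(\X)>0$, and let $\psi(x,y)=\psi_0(\|x-y\|)$, where $\psi_0$ is nonincreasing and finite on $(0,\infty)$ and $\psi_0(0)=\infty$. Then $\psi$ is sufficient if and only if
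\begin{equation}\label{eq:dini}
\int_0^1\psi_0(t)\,t^{d-1}\,dt=\infty.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Assume that the capacity is zero and $\pair{\psi}{\rho}<\infty$. If $\E(\eta\otimes\eta)\le\rho$, then $\pair{\psi}{\eta\otimes\eta}$ is almost surely finite, whence $\eta=0$. Thus, \eqref{eq:R} holds. Conversely, if $\mu\ne0$ and $\pair{\psi}{\mu\otimes\mu}<\infty$, apply Theorem~\ref{thm:main}(ii) to $\rho_0=\mu\otimes\mu$.

(ii) If \eqref{eq:dini} fails, then $\mu=\ell|_\X$ satisfies $\pair{\psi}{\mu\otimes\mu}<\infty$. On the other hand, by \eqref{eq:turan}, each $\mu\ne0$ satisfies $(\mu\otimes\mu)(\X^{[t]})\ge ct^d$ for some $c>0$ and all $t\le1$. Integrating over the level sets of $\psi_0$ yields $\pair{\psi}{\mu\otimes\mu}\ge cd\int_0^1\psi_0(t)t^{d-1}\,dt$.
\end{proof}

For example, a weight that equals $t^{-d}(\log(1/t))^{-\alpha}$ for small $t$ is sufficient if and only if $\alpha\le1$.

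\subsection{Realisability without regularity conditions}

A defect need not be ruled out. Given a little slack, it can be produced by clusters of finite size.

\begin{theorem}\label{thm:slack}
\begin{enumerate}
\item[(i)] A measure $\rho$ is positive if and only if $\theta\rho$ is realisable for every $\theta\in(0,1)$.
\item[(ii)] Let $\X$ be compact, and assume that $\rho(A\times\X)\le c\,\nu(A)$ for some constant $c$ and all Borel sets $A$. Then $(\nu,\rho)$ is positive if and only if $(p\nu,p^2\rho)$ is realisable for every $p\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases, positivity follows from the stated realisability by passing to the limit. For the converse, write $\rho=\rho_\xi+D$ with $D=\E(\eta\otimes\eta)$.

(i) With probability $\theta$ take $\xi$, and otherwise take a Cox process directed by $(\theta/(1-\theta))^{1/2}\eta$. This mixture has correlation measure $\theta\rho_\xi+\theta D$.

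(ii) Here $\nu_\xi=\nu$. Let $\xi_p$ be obtained by retaining the points of $\xi$ independently with probability $p$, so that it realises $(p\nu,p^2\rho_\xi)$. We shall exchange some of its one-point configurations for large clusters. Define the measure
\[
J(A)=\P\{\xi_p(\X)=\xi_p(A)=1\}=p\,\E\big[\xi(A)(1-p)^{\xi(\X)-1}\big].
\]
If $\nu(A)>0$, then under the probability measure with density $\xi(A)/\nu(A)$ the variable $\xi(\X)-1$ has mean $\rho_\xi(A\times\X)/\nu(A)\le c$. Jensen's inequality yields $J\ge p(1-p)^c\nu$. For sufficiently large $n$, we therefore have
\[
J'(A):=\frac{p^2D(A\times\X)}{n-1}\le\frac{p^2c}{n-1}\,\nu(A)\le J(A)\qquad\text{for all }A.
\]
Lemma~\ref{lem:cluster}(i) gives a measure on $\X^n$ all of whose two-dimensional marginals equal $D$. Multiply it by $p^2/(n(n-1))$ and let $\Lambda$ be its image under $(x_1,\dots,x_n)\mapsto\sum_i\delta_{x_i}$. Then
\[
\int Y\,\Lambda(dY)=J',\qquad\int Y^{(2)}\,\Lambda(dY)=p^2D,\qquad\Lambda(\N)=J'(\X)/n.
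\]
From the distribution of $\xi_p$ subtract the image of $J'$ under $x\mapsto\delta_x$, which is possible since $J'\le J$. Then add $\Lambda$, and add the mass $(1-1/n)J'(\X)$ at the empty configuration. The result is a probability measure on $\N$ that realises $(p\nu,p^2\rho_\xi+p^2D)$.
\end{proof}

\begin{remark}\label{rem:torus}
On a torus, the assumption in (ii) holds for all translation invariant data with $\nu\ne0$, and a uniform random shift makes the realisation stationary. Thus, for \emph{every} pair correlation function on a torus, the supremum of the intensities at which it is realisable equals the supremum of those at which it is positive. The first supremum is the finite-volume version of the terminal density considered in \cite{TS06}.
\end{remark}

\section{Stationary point processes}\label{sec:stat}

\subsection{Conditions at short and at long range}

Let $\X=\R^d$ and $\nu=\lambda\ell$ with $\lambda>0$. A translation invariant $\rho$ is described by its \emph{reduced} measure $\bar\rho$ on $\R^d$, defined by
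\[
\pair{h}{\rho}=\iint h(x,x+z)\,dx\,\bar\rho(dz).
\]
With this normalisation, a pair correlation function $g$ corresponds to $\bar\rho=\lambda^2g\,\ell$. We write the data as $\bar\rho$ or $(\lambda,\bar\rho)$, and in this section \emph{realisable} means realisable by a stationary point process. A realisation is simple if and only if $\bar\rho(\{0\})=0$.

Fix a bounded Borel set $W$ with $\ell(W)>0$. The variance of the number of points in $RW$ prescribed by the data is
\[
V(R)=\lambda\ell(RW)+\rho(RW\times RW)-\lambda^2\ell(RW)^2.
\]
Define
\[
a=\liminf_{t\downarrow0}\frac{\bar\rho(B_t)}{t^d},\qquad s=\liminf_{R\to\infty}\frac{V(R)}{\ell(RW)}.
\]

\begin{theorem}\label{thm:stat}
\begin{enumerate}
\item[(i)] If $a=0$, then $\bar\rho$, respectively $(\lambda,\bar\rho)$, is realisable if and only if it is positive.
\item[(ii)] If $s=0$, then $(\lambda,\bar\rho)$ is realisable if and only if it is positive.
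\item[(iii)] If $s<\infty$, then $(\lambda,\bar\rho)$ is positive if and only if $(\lambda,\theta\bar\rho+(1-\theta)\lambda^2\ell)$ is realisable for every $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, we only need to construct realisations of positive data. By Theorem~\ref{thm:dec}, $\rho=\rho_\xi+D$ with a stationary $\xi$, which has intensity $\lambda$ if this is prescribed. The defect $D$ is translation invariant. Let $\bar D$ be its reduced measure.

(i) Since $\rho(K^{[t]})\le\ell(K)\bar\rho(B_t)$, Corollary~\ref{cor:pack} yields $D=0$.

(ii) The function $\gamma(z)=\ell(W\cap(W-z))/\ell(W)$ is continuous and $\gamma(0)=1$. We have
\[
V(R)=\Var\xi(RW)+D(RW\times RW)\ge\ell(RW)\int\gamma(z/R)\,\bar D(dz).
\]
By Fatou's lemma,
\begin{equation}\label{eq:mass}
m:=\bar D(\R^d)\le s.
\end{equation}
In particular, $D=0$ if $s=0$.

(iii) Put $p=\theta^{1/2}$ and $\lambda_1=\lambda/p-\lambda>0$. We first construct a stationary process $\zeta$ that realises $(\lambda_1,\lambda_1^2\ell+\bar D)$. If $m=0$, take a Poisson process. Otherwise $0<m<\infty$ by \eqref{eq:mass}. Choose $n\ge2$ with $m/(n-1)\le\lambda_1$, and let $(X_1,\dots,X_n)$ be the random vector from Lemma~\ref{lem:cluster}(ii). Replace each point $z$ of a Poisson process of intensity $m/(n(n-1))$ by $z+X_1,\dots,z+X_n$, using independent copies of this vector. The resulting process has intensity $m/(n-1)$. Its pairs within a cluster contribute $\bar D$ to the reduced correlation measure, and the other pairs contribute $(m/(n-1))^2\ell$. Adding an independent Poisson process of intensity $\lambda_1-m/(n-1)$ gives $\zeta$.

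Take $\zeta$ independent of $\xi$. Then $\xi+\zeta$ has intensity $\lambda/p$ and reduced correlation measure
\[
\bar\rho_\xi+2\lambda\lambda_1\ell+\lambda_1^2\ell+\bar D=\bar\rho+(\theta^{-1}-1)\lambda^2\ell.
\]
Retaining its points independently with probability $p$ gives the required process.
\end{proof}

If $g-1$ is integrable, then $s=\lambda S(0)$ by dominated convergence. If $g$ is continuous at the origin, then $a=\lambda^2\ell(B_1)g(0)$. This proves parts (i) and (ii) of Theorem~\ref{thm:intro}.

\begin{corollary}
Fix $\lambda>0$ and a normed space $E$ of even integrable functions on $\R^d$. The set of $v\in E$ for which $(\lambda,1+v)$ is positive and the set of those for which it is realisable have the same closure and the same interior.
\end{corollary}

\begin{proof}
If $v$ belongs to the first set, then $\theta v$ belongs to the second one for all $\theta\in(0,1)$, and $\theta v\to v$ as $\theta\uparrow1$. If $v$ is interior to the first set, then $v/\theta$ belongs to it for some $\theta<1$, so that $v$ belongs to the second one.
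\end{proof}

\subsection{A smooth counterexample}

The following result implies Theorem~\ref{thm:intro}(iii). It applies whether or not the intensity is prescribed.

\begin{theorem}\label{thm:example}
For all $d\ge1$, $\lambda>0$ and $\varepsilon>0$, there is a smooth even function $g\ge0$ on $\R^d$, equal to $1$ outside a bounded set, such that $g(0)<\varepsilon$, $S(0)<\varepsilon$ and $(\lambda,g)$ is positive, while no stationary point process of any intensity has reduced correlation measure $\lambda^2g\,\ell$.
\end{theorem}

The idea is to make one of the positivity inequalities an equality, which restricts the composition of all clusters. The defect will satisfy this restriction with irrational proportions, which no finite cluster can reproduce.

\begin{proof}
Dilations change the intensity and preserve $g(0)$ and $S(0)$, so it suffices to find an example with some $\lambda>0$.

\emph{Step 1: a hard-core process with small fluctuations.} Take $L>50$ such that $q=\ell(B_{50})L^{-d}<1$. Let $U$ be uniform in $[0,L)^d$. Given $U$, place one uniform candidate point independently in each of the cubes $U+L(i+[0,1)^d)$, $i\in\Z^d$. Given $U$ and the position $x$ of a candidate, the probability $q(x)$ that another candidate lies within distance $50$ of $x$ is at most $q$. Keep the candidate if there is no such neighbour and an independent trial with success probability $(1-q)/(1-q(x))$ succeeds. The kept points form a stationary process $\zeta$ whose pairwise distances exceed $50$.

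Given $U$, the process $\zeta$ has the constant intensity $\kappa=(1-q)L^{-d}$, and the contents of two cubes are independent if their indices differ by at least $3$ in some coordinate. Hence $\bar\rho_\zeta=\kappa^2\ell$ outside a bounded set. The number of points in each cube has conditional variance at most $q$, and the conditional mean of $\zeta([0,R]^d)$ does not depend on $U$. Therefore,
\begin{equation}\label{eq:zeta}
\kappa+(\bar\rho_\zeta-\kappa^2\ell)(\R^d)=\lim_{R\to\infty}R^{-d}\Var\zeta([0,R]^d)\le5^dqL^{-d}=\frac{5^dq}{1-q}\,\kappa.
\end{equation}

\emph{Step 2: the data.} Let $e$ be a unit vector and $\varphi$ a smooth even probability density supported by $B_{1/20}$. Put $\sigma=\varphi*\varphi$ and $\sigma_k=\sigma(\cdot-ke)+\sigma(\cdot+ke)$. Replace each $z\in\zeta$ by the two points $z$ and $z+9e$, and displace all points independently according to $\varphi$. The resulting process $\xi$ has intensity $\lambda=2\kappa$, and $\bar\rho_\xi$ has density
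\[
\kappa\sigma_9+\bar\rho_\zeta*(2\sigma+\sigma_9).
\]
The second term is smooth, vanishes on $B_{40}$ and equals $\lambda^2$ outside a bounded set.

Let $\mu_z$ be the translate by $z$ of the measure with density $\varphi+\varphi(\cdot-e)+\sqrt2\,\varphi(\cdot-4e)$. For $\tau>0$, the measure $D=\tau\int\mu_z\otimes\mu_z\,dz$ is completely positive, and $\bar D$ has density
\[
\tau\big(4\sigma+\sigma_1+\sqrt2\,\sigma_3+\sqrt2\,\sigma_4\big).
\]
Define $g$ by $\lambda^2g\,\ell=\bar\rho=\bar\rho_\xi+\bar D$. Then $g$ is smooth and equals $1$ outside a bounded set, and $(\lambda,g)$ is positive by Theorem~\ref{thm:dec}. Moreover, $g(0)=4\tau\sigma(0)/\lambda^2$, and \eqref{eq:zeta} gives
\[
\lambda S(0)=4\big(\kappa+(\bar\rho_\zeta-\kappa^2\ell)(\R^d)\big)+\tau(2+\sqrt2)^2\le\frac{2\cdot5^dq}{1-q}\,\lambda+\tau(2+\sqrt2)^2.
\]
Both $g(0)$ and $S(0)$ are less than $\varepsilon$ if we choose first $L$ large and then $\tau$ small.

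\emph{Step 3: the clusters of a realisation.} Suppose that a stationary process $\xi'$ of intensity $\lambda'$ has reduced correlation measure $\bar\rho$. It is simple. Since
\[
0\le\Var\xi'([0,R]^d)=(\lambda^2-\lambda'^2)R^{2d}+O(R^d),
\]
we have $\lambda'\le\lambda$. Let $T=\{0,\pm1,\pm3,\pm4,\pm9\}$. Almost surely, each difference of two points of $\xi'$ either has norm greater than $40$ or lies within distance $1/10$ of $ke$ for some $k\in T$. So being at distance at most $10$ is an equivalence relation on $\xi'$. We call its classes, which are finite, \emph{clusters}.

Fix a point $x_0$ in a cluster $Z$. Give each $x\in Z$ the label $k(x)\in T$ for which $\|x-x_0-k(x)e\|\le1/10$. For $x,y\in Z$, the difference $x-y$ is within $1/5$ of $(k(x)-k(y))e$ and within $1/10$ of $ke$ for some $k\in T$. Hence $k(x)-k(y)=k\in T$.

The only way to write an element of $T$ as a sum of two positive elements is $4=1+3$. Thus, three distinct labels have consecutive gaps $1$ and $3$ in some order. Four distinct labels would have gaps $1,3,1$ or $3,1,3$, which is impossible as $5,7\notin T$. After a translation and a reflection, the set of labels of $Z$ is therefore contained in $\{0,9\}$ or in $\{0,1,4\}$.

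\emph{Step 4: a quadratic inequality.} Let $u(z)=u_k$ if $\|z-ke\|\le1/10$ with $k\in T$, and $u(z)=0$ otherwise, where
\[
u_0=1,\qquad u_{\pm1}=0,\qquad u_{\pm3}=u_{\pm4}=-1/\sqrt2,\qquad u_{\pm9}=-1.
\]
Then
\begin{equation}\label{eq:tight}
\pair{u}{\bar\rho}=-2\kappa+\tau(4+0-2-2)=-\lambda.
\end{equation}
For a cluster $Z$, put $Q(Z)=\sum_{x,y\in Z}u(x-y)$, including the terms with $x=y$. If $n_k$ is the number of points with label $k$, then in the two cases of Step~3 we have, respectively,
\[
Q(Z)=(n_0-n_9)^2\qquad\text{and}\qquad Q(Z)=\big(n_0-n_4/\sqrt2\big)^2+\big(n_1-n_4/\sqrt2\big)^2.
\]
So $Q(Z)\ge0$. In the second case $Q(Z)>0$, since $Z$ is nonempty and $\sqrt2$ is irrational.

By stationarity, the expected sum of $Q(Z)$ over the clusters whose lexicographically first point lies in $C_R=[0,R]^d$ equals $bR^d$ for some $b\ge0$. This sum differs from $\sum_{x\in\xi'\cap C_R}\sum_{y\in\xi'}u(x-y)$ by at most the number of pairs $(x,y)$ with $\|x-y\|\le10$ and $x$ within distance $10$ of $\partial C_R$. The latter number has mean $O(R^{d-1})$. Letting $R\to\infty$ and using \eqref{eq:tight}, we obtain
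\[
b=\lambda'+\pair{u}{\bar\rho}=\lambda'-\lambda\le0.
\]
Hence, almost surely, $Q(Z)=0$ for all clusters, and all of them fall under the first case. Then no difference of two points of $\xi'$ lies in $e+B_{1/10}$. This contradicts $\bar\rho(e+B_{1/10})\ge\tau>0$.
\end{proof}

\begin{remark}
The threshold \eqref{eq:dini} is also exact for stationary data. If it holds, then $\int_{B_1}\psi_0(\|z\|)\bar\rho(dz)<\infty$ implies $a=0$, by the argument used for Corollary~\ref{cor:energy}(ii). If it fails, this integral is finite for the measure from Theorem~\ref{thm:example}.
\end{remark}

\subsection{Remaining questions}

Theorem~\ref{thm:stat}(iii) moves the data towards those of a Poisson process, whereas Theorem~\ref{thm:slack}(ii) lowers the intensity. The latter does not extend to stationary processes in $\R^d$ as it stands.

\begin{example}
Let $\bar\rho=\sum_{z\in\Z^d\setminus\{0\}}\delta_z+\sigma\ell$, with $\sigma$ as above. The pair $(1,\bar\rho)$ is positive, since it is obtained by adding a completely positive measure to the data of a uniformly shifted lattice. Suppose that a stationary process realises $p^2\bar\rho$ for some $p>0$. With positive probability, it has two points $x,x'$ with $0<\|x-x'\|\le1/10$. A further point $y$ cannot satisfy $y-x\in\Z^d\setminus\{0\}$, since $y-x'$ would lie neither in $\Z^d$ nor in $B_{1/10}$. So all points lie in $x+B_{1/10}$, which is impossible for a nonempty stationary configuration.
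\end{example}

We do not know whether the conclusion of Remark~\ref{rem:torus} holds in $\R^d$ when $g-1$ is integrable, or whether the assumption $s<\infty$ can be removed from Theorem~\ref{thm:stat}(iii). Also, the defect is not unique in general, and we do not give a criterion that decides realisability for each individual boundary point of the positive set.

\appendix
\section{Appendix: Clusters with a given pair distribution}

\begin{lemma}\label{lem:cluster}
Let $D$ be completely positive and $n\ge2$.
\begin{enumerate}
\item[(i)] For each compact $K\subset\X$, there is a measure on $K^n$ all of whose two-dimensional marginals equal $D|_{K\times K}$.
\item[(ii)] If $\X=\R^d$, $D$ is translation invariant and $0<m=\bar D(\R^d)<\infty$, then there is a random vector $(X_1,\dots,X_n)$ such that $X_j-X_i$ has distribution $\bar D/m$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
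(i) Write $D=\E(\eta\otimes\eta)$ and take the measure
\[
\E\big[\mathbf 1_{\eta(K)>0}\,\eta(K)^{2-n}(\eta|_K)^{\otimes n}\big].
\]

(ii) Apply (i) with $K=[0,R]^d$ for large $R$, and normalise the measure to obtain a random vector $(X_1^R,\dots,X_n^R)$. For $i\ne j$, the distribution of $X_j^R-X_i^R$ is proportional to
\[
\prod_{k=1}^d(1-|z_k|/R)_+\,\bar D(dz),
\]
and so converges to $\bar D/m$ as $R\to\infty$. Hence the vectors $(0,X_2^R-X_1^R,\dots,X_n^R-X_1^R)$ are tight, and any of their limits in distribution has the required property.
\end{proof}

\end{document}
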